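# Comma objects and fibrations of finite topological spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Hurewicz fibrations between finite $T_0$-spaces: a map is one if, and only if, deleting its down beat points leaves a Grothendieck bifibration. The necessity of this condition is due to Cianci and Ottina. We prove its sufficiency over an arbitrary base, and extend the equivalence to maps of Alexandroff $T_0$-spaces with finite fibres. We also characterize the Serre fibrations between arbitrary Alexandroff $T_0$-spaces: they are the maps that are smooth in Grothendieck's sense and satisfy the hypothesis of Quillen's Theorem B. Both proofs use change of base along comma objects. As a consequence, Hurewicz fibrations of finite spaces can be recognized in polynomial time, while no algorithm recognizes the Serre fibrations.

**Contents.** Introduction. 1. Preliminaries. 2. Comma objects and change of base. 3. Path lifting in bifibrations. 4. Hurewicz fibrations. 5. Strictification of colax liftings. 6. Serre fibrations. 7. Examples.

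## Introduction

The homotopy theory of finite spaces goes back to Stong [14] and McCord [9]; see [1] for an account. A finite $T_0$-space is the same thing as a finite poset, so one wants to read the basic notions of homotopy theory off the order. Stong did this for homotopy equivalences, McCord for weak homotopy types, and Cianci and Ottina [2] for cofibrations.

For fibrations, the closest earlier work is [3]. There, Cianci and Ottina show that deleting down beat points does not affect the Hurewicz property, and that a Hurewicz fibration without such points is a Grothendieck bifibration. They obtain a converse under restrictions on the base. To our knowledge the general converse, and with it the characterization problem, has remained open. Nor do we know of a characterization of Serre fibrations, even for finite spaces.

The difficulty is that maps from cubes into a finite space are not combinatorial objects. A path in the two-element chain is already an arbitrary closed subset of the interval. Moreover, a connected finite space has only constant real-valued functions, so partitions of unity on the base are of no use.

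We take our viewpoint from Clementino and Lucatelli Nunes [4]. They replace pullbacks by comma objects in the change of base, and show that this relates strict and lax slices by a lax idempotent $2$-adjunction. A lifting problem belongs to the strict slice over the base, and we use the lax slices in two ways. For Hurewicz fibrations, lax idempotency makes the finite approximations to a lifted path decrease under refinement, so that we can take the least one. For Serre fibrations, we solve the lifting problem up to an inequality, and then make the solution strict.

Section 1 fixes terminology, and Section 2 specializes the change of base of [4] to posets. In Section 3 we construct a lifting function for every bifibration whose fibres satisfy the descending chain condition (Theorem 3.3).

Section 4 contains the characterization of Hurewicz fibrations with finite fibres (Theorem 4.4). For finite spaces, its necessity part and the reduction by beat points are the results of [3] mentioned above. We include proofs, which also cover infinite bases. We do not characterize Hurewicz fibrations with infinite fibres.

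In Section 5 we prove that colax liftings along smooth maps can be made strict (Theorem 5.5). Section 6 deduces the characterization of Serre microfibrations and Serre fibrations, with no finiteness hypothesis (Theorem 6.2). We finish in Section 7 with examples and the two decision problems.

## 1. Preliminaries

### 1.1. Posets as spaces

We identify Alexandroff $T_0$-spaces with posets, the open sets being the down-sets. For $x$ in a poset $P$, we put
$$U_x=\{y: y\le x\},\qquad F_x=\{y:y\ge x\}.$$
A function $f:X\to P$, defined on any space, is continuous if and only if every $x\in X$ has a neighbourhood on which $f\le f(x)$. Between posets, continuous means monotone. Subposets and finite products carry the subspace and product topologies.

Maps $f\le f'$ into a poset are homotopic: use $f$ for $t<1$ and $f'$ at $t=1$. In particular $U_x$ and $F_x$ are contractible.

A space is *weakly contractible* if every map from $S^{m-1}$ into it extends over $D^m$, for all $m\geq0$, where $S^{-1}=\emptyset$. By McCord's theorem [9], there is a natural weak equivalence from the order complex of $P$ to $P$. Hence weak contractibility and weak equivalence of posets may be tested on order complexes, and are invariant under reversing the order.

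### 1.2. Fibrations

Let $p:E\to B$ be continuous, and write $E_b=p^{-1}(b)$ and $I=[0,1]$. A *lifting* of $g:X\to B$ is a continuous $h:X\to E$ with $ph=g$.

The map $p$ is a *Hurewicz fibration* if it has the homotopy lifting property for all spaces, and a *Serre fibration* if it has this property for all cubes $I^n$. It is a *Serre microfibration* if, for every $g:I^n\times I\to B$, each lifting over $I^n\times\{0\}$ extends over $I^n\times[0,\varepsilon]$ for some $\varepsilon>0$.

Give $B^I$ the compact-open topology, and let
$$N_p=\{(e,\gamma)\in E\times B^I: pe=\gamma(0)\}.$$
A *lifting function* is a continuous map $L:N_p\times I\to E$ with $L(e,\gamma,0)=e$ and $pL(e,\gamma,t)=\gamma(t)$. By the exponential law, $p$ is a Hurewicz fibration if and only if it has a lifting function [6]. We call $p$ a *regular fibration* if $L$ can be chosen with $L(e,\gamma,t)=e$ whenever $\gamma$ is constant.

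## 2. Comma objects and change of base

*Henceforth, $p:E\to B$ is a monotone map of posets.*

The comma objects of $p$ and the identity of $B$ are the posets
$$p\downarrow B=\{(e,b):pe\le b\},\qquad B\downarrow p=\{(b,e):b\le pe\}.$$
Both lie over $B$ through the coordinate $b$. The fibre of $B\downarrow p$ over $b$ is $b\downarrow p=p^{-1}(F_b)$.

A continuous $k:X\to E$ is a *lax lifting* of $g:X\to B$ if $pk\le g$, and a *colax lifting* if $g\le pk$. The following is an instance of the $2$-adjunction between strict and lax slices of [4, Section 5], and of its dual.

**2.1. Proposition [Change of base].** *Lax liftings of $g$ along $p$ correspond bijectively to liftings of $g$ along $p\downarrow B\to B$. Colax liftings correspond bijectively to liftings along $B\downarrow p\to B$.*

*Proof.* Send $k$ to $(k,g)$, respectively to $(g,k)$. ∎

### 2.2. Bifibrations

The monads induced by these two adjunctions are lax and colax idempotent. Their algebras are the Grothendieck opfibrations and fibrations [15, 7].

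**2.3. Definition.** The map $p$ is a *bifibration* if there are monotone maps
$$u:p\downarrow B\to E,\qquad d:B\downarrow p\to E$$
such that
$$p\,u(e,b)=b,\qquad p\,d(b,e)=b,\qquad u(e,pe)=e=d(pe,e).$$

Lax idempotency takes the following form.

**2.4. Lemma.** *In a bifibration, $u(e,b)$ is the least element of $F_e\cap p^{-1}(F_b)$, and $d(b,e)$ is the greatest element of $U_e\cap p^{-1}(U_b)$. Conversely, if these extremal elements exist and lie over $b$, for $pe\le b$ and $b\le pe$ respectively, then $p$ is a bifibration.*

*Proof.* We have $e=u(e,pe)\le u(e,b)$. If $e\le e'$ and $b\le pe'$, then $u(e,b)\le u(e',pe')=e'$. Conversely, these least elements depend monotonically on $(e,b)$, and equal $e$ when $b=pe$. The statements on $d$ are dual. ∎

### 2.5. Smooth maps

We need the specialization to posets of Grothendieck's notion of smooth functor [8, §3.2], and the hypothesis of Quillen's Theorem B [11].

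**2.6. Definition.** The map $p$

- is *smooth* if $U_e\cap E_b$ is weakly contractible whenever $b\le pe$;
- is *acyclic* if it is smooth and all its fibres are weakly contractible;
- satisfies *Quillen's condition* if the inclusion $b'\downarrow p\subseteq b\downarrow p$ is a weak equivalence whenever $b\le b'$.

**2.7. Lemma.** *If $p$ is smooth, its restriction $U_e\to U_{pe}$ is acyclic for every $e\in E$.*

*Proof.* Its fibres are the posets $U_e\cap E_b$ with $b\le pe$. It is smooth because $U_{e'}\subseteq U_e$ for $e'\le e$. ∎

## 3. Path lifting in bifibrations

*Throughout this section, $p$ is a bifibration.*

For $pe\le b$ and $c\le b$, define
$$T(e;b,c)=d\bigl(c,u(e,b)\bigr)\in E_c .$$
This transports $e$ from $pe$ to $c$ through their common upper bound $b$.

**3.1. Lemma.** *The operation $T$ is monotone in $(e,b,c)$, and*
$$T(e;pe,pe)=e,\qquad T\bigl(T(e;b,c);b,c'\bigr)\le T(e;b,c').$$

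*Proof.* Only the inequality needs an argument. By Lemma 2.4, $T(e;b,c)\le u(e,b)$. Hence
$$u\bigl(T(e;b,c),b\bigr)\le u\bigl(u(e,b),b\bigr)=u(e,b).$$
Now apply $d(c',-)$. ∎

Fix $(e,\gamma)\in N_p$ and $t\in I$. A *labelled partition* for $(\gamma,t)$ consists of points $0=t_0<\dots<t_n=t$ and labels $b_1,\dots,b_n\in B$ such that
$$\gamma([t_{i-1},t_i])\subseteq U_{b_i}.$$
For $t=0$ we have $n=0$. The *value* of the partition is the element $e_n\in E_{\gamma(t)}$ defined by
$$e_0=e,\qquad e_i=T\bigl(e_{i-1};b_i,\gamma(t_i)\bigr).$$
A labelled partition $\pi'$ *refines* $\pi$ if each interval of $\pi'$ lies in an interval of $\pi$ whose label is greater than or equal to its own.

**3.2. Lemma [Refinement].** *Labelled partitions exist, and any two have a common refinement. If $\pi'$ refines $\pi$, the value of $\pi'$ is less than or equal to the value of $\pi$.*

*Proof.* A compact interval $J\subseteq I$ is covered by the open sets $\gamma^{-1}(U_{\gamma(s)})$, $s\in J$. By the Lebesgue covering lemma, $J$ can be divided into finitely many intervals, each admitting a label $\gamma(s)$ with $s\in J$. This gives existence.

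Given two labelled partitions, apply this to each interval $J$ cut out by the union of their points. The new labels belong to $\gamma(J)$, so they are below both old labels. This gives a common refinement.

For the last statement, raise each label of $\pi'$ to the label of the interval of $\pi$ containing it. Then merge, one pair at a time, adjacent intervals lying in the same interval of $\pi$. By Lemma 3.1, each step can only raise the value. ∎

**3.3. Theorem [Path lifting].** *A bifibration whose fibres satisfy the descending chain condition is a regular fibration.*

*Proof.* By Lemma 3.2, the values of the labelled partitions form a nonempty downward directed subset of $E_{\gamma(t)}$. It has a minimal element, which is then its least element. We define $L(e,\gamma,t)$ to be this element. Clearly $L(e,\gamma,0)=e$ and $pL(e,\gamma,t)=\gamma(t)$.

If $\gamma$ is constant, any labelled partition is refined by the one with the same points and all labels equal to $pe$. The latter has value $e$, so $L(e,\gamma,t)=e$.

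It remains to find a neighbourhood of each $(e,\gamma,t)$ on which $L\le L(e,\gamma,t)$.

Assume first that $t>0$, and choose a labelled partition of least value. Take $\delta>0$ such that $t-\delta$ is interior to its last interval and $\gamma\le\gamma(t)$ on $J=[t-\delta,t+\delta]\cap I$. Insert the point $t-\delta$, and label $[t-\delta,t]$ by $\gamma(t)$. This is a refinement, so its value is still least. We may therefore assume that $t_{n-1}=t-\delta$ and $b_n=\gamma(t)$.

Consider the triples $(e',\gamma',t')\in N_p\times I$ such that
$$e'\le e,\qquad |t'-t|<\delta,\qquad \gamma'(J)\subseteq U_{\gamma(t)},$$
$$\gamma'([t_{i-1},t_i])\subseteq U_{b_i}\quad\text{and}\quad \gamma'(t_i)\le\gamma(t_i)\qquad(1\le i<n).$$
They form an open neighbourhood of $(e,\gamma,t)$. For such a triple, the points $t_0,\dots,t_{n-1},t'$ with the labels $b_1,\dots,b_n$ form a labelled partition for $(\gamma',t')$. Since $T$ is monotone and $\gamma'(t')\le\gamma(t)$, induction on $i$ shows that its value at $e'$ is at most $L(e,\gamma,t)$. Hence $L(e',\gamma',t')\le L(e,\gamma,t)$.

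Assume now that $t=0$, and take $\delta>0$ with $\gamma\le pe$ on $[0,\delta]$. Consider the neighbourhood given by $e'\le e$, $t'<\delta$ and $\gamma'([0,\delta])\subseteq U_{pe}$. If $t'=0$, then $L(e',\gamma',t')=e'\le e$. If $t'>0$, the single interval $[0,t']$ labelled by $pe$ gives
$$L(e',\gamma',t')\le T\bigl(e';pe,\gamma'(t')\bigr)\le T(e;pe,pe)=e.$$
This completes the proof. ∎

## 4. Hurewicz fibrations

*Throughout this section, the fibres of $p$ are finite.*

**4.1. Definition.** A *deflation* of $p$ is a monotone map $\varphi:E\to E$ with $\varphi\le\mathrm{id}$ and $p\varphi=p$. An element $e$ is a *down beat point* of $p$ if $U_e\setminus\{e\}$ has a greatest element $e^-$, and $pe^-=pe$.

**4.2. Lemma.** *There is a least deflation $r$. It is idempotent, and every deflation fixes its image pointwise.*

*Proof.* If $\varphi$ and $\psi$ are deflations, then $\varphi\psi$ is a deflation below both. So the elements $\varphi(e)$ form a downward directed subset of a finite fibre. Let $r(e)$ be the least of them.

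Given $e\le e'$, a composite of two deflations attains the least value at both points. Hence $r(e)\le r(e')$, and $r$ is a deflation. Finally, $r\le\varphi r\le r$ for every deflation $\varphi$, including $\varphi=r$. ∎

We write $E^\flat=r(E)$, and $p^\flat:E^\flat\to B$ for the restriction of $p$.

**4.3. Lemma.** *If $E$ is finite, deleting down beat points one at a time, until none remains, yields $E^\flat$.*

*Proof.* If $e$ is a down beat point, the map sending $e$ to $e^-$ and fixing everything else is a deflation. So each stage of the process is the image of a deflation of $p$, and contains $E^\flat$ by Lemma 4.2.

In particular $r$ restricts to the last stage $E'$. Suppose that $e\in E'$ is minimal with $r(e)<e$. Every $x<e$ in $E'$ satisfies $x=r(x)\le r(e)$, so $e$ is a down beat point of $E'\to B$, a contradiction. Hence $r$ fixes $E'$, and $E'=E^\flat$. ∎

**4.4. Theorem [Hurewicz fibrations].** *The following statements are equivalent.*

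*i) $p$ is a Hurewicz fibration;*

*ii) there are monotone maps $u:p\downarrow B\to E$ and $d:B\downarrow p\to E$ over $B$ such that $d(b,e)\le e$ and $u(e,pe)=d(pe,e)$;*

*iii) $p^\flat$ is a bifibration.*

*Moreover, $p$ is a regular fibration if, and only if, $p$ is a bifibration.*

*Proof.* Assume i), and let $L$ be a lifting function. If $e\le e'$ and $\gamma\le\gamma'$ pointwise, then $(e,\gamma)$ lies in every neighbourhood of $(e',\gamma')$ in $N_p$. Therefore $L(-,-,t)$ is monotone.

For $b\le b'$ and $s\in I$, let $\gamma^s_{b,b'}$ be the path with value $b'$ at $s$ and value $b$ elsewhere. It is continuous. For $0<s\le1$, put
$$u_s(e,b)=L\bigl(e,\gamma^s_{pe,b},s\bigr),\qquad d_s(b,e)=L\bigl(e,\gamma^0_{b,pe},s\bigr).$$
These are monotone maps over $B$. We have $u_s(e,pe)=d_s(pe,e)$, since both are computed from the constant path. For each fixed $(b,e)$, continuity at time $0$ gives $d_s(b,e)\le e$ for all sufficiently small $s$.

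If $E$ and $B$ are finite, one small $s$ proves ii). In general, choose an ultrafilter on $(0,1]$ containing all the intervals $(0,\varepsilon)$. As the fibres are finite, each function $s\mapsto u_s(e,b)$ or $s\mapsto d_s(b,e)$ is constant on a member of the ultrafilter. Let $u(e,b)$ and $d(b,e)$ be these constant values. Each equation or inequality required in ii) involves finitely many arguments, so it holds for $u$ and $d$.

Assume ii). The map $e\mapsto d(pe,e)=u(e,pe)$ is a deflation, so it fixes $E^\flat$ pointwise. Hence the restrictions of $ru$ and $rd$ satisfy Definition 2.3 for $p^\flat$. This proves iii).

Assume iii). By Theorem 3.3, $p^\flat$ has a lifting function $L^\flat$. Define
$$L(e,\gamma,0)=e,\qquad L(e,\gamma,t)=L^\flat(re,\gamma,t)\quad(t>0).$$
This is continuous on the open set $t>0$. Near $(e,\gamma,0)$ we have both $e'\le e$ and $L^\flat(re',\gamma',t')\le re\le e$. So $L$ is continuous there too, which proves i).

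Finally, if $L$ is regular, the maps $u$ and $d$ built from it satisfy $u(e,pe)=d(pe,e)=e$, so $p$ is a bifibration. The converse is Theorem 3.3. ∎

**4.5. Corollary.** *A map between finite $T_0$-spaces is a Hurewicz fibration if, and only if, deleting its down beat points until none remains leaves a bifibration.*

*Proof.* Combine Theorem 4.4 and Lemma 4.3. ∎

## 5. Strictification of colax liftings

From now on the fibres are arbitrary. All simplices are linear simplices in a Euclidean space.

The extension argument below adapts the technique of Dugundji [5] and Michael [10] to posets. Related passages from local to global lifting properties occur in [17, 12].

### Two lemmas on maps into posets

Let $A$ be a subset of a metric space $Q$, and $f:A\to P$ a continuous map into a poset. A *radius function* for $f$ is a function $\rho:A\to(0,\infty)$ such that $f(a')\le f(a)$ whenever $a'\in A$ is at distance less than $\rho(a)$ from $a$. Radius functions exist, and any smaller positive function is again one. Given $\rho$, we write $D(a)$ for the open ball in $Q$ with centre $a$ and radius $\rho(a)/3$.

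**5.1. Lemma.** *Let $S\subseteq A$ be nonempty, with $\inf_S\rho>0$. If the balls $D(a)$, $a\in S$, have a common point, then $f(S)$ has a least element.*

*Proof.* Choose $a_0\in S$ with $\rho(a_0)<2\inf_S\rho$. For $a\in S$,
$$\operatorname{dist}(a,a_0)<\frac{\rho(a)+\rho(a_0)}{3}<\rho(a).$$
Hence $f(a_0)\le f(a)$. ∎

**5.2. Lemma.** *A continuous map $g$ from a nonempty complete metric space $C$ to a poset is constant on some nonempty open set.*

*Proof.* Let $C_m$ be the set of points $x$ such that $g\le g(x)$ on the ball of radius $1/m$ around $x$. These sets cover $C$. By Baire's theorem, some $C_m$ is dense in a nonempty open set $O$, which we may take of diameter less than $1/m$.

Fix $x\in C_m\cap O$, and let $y\in O$. Then $g(y)\le g(x)$. By density and continuity, there is $x'\in C_m\cap O$ with $g(x')\le g(y)$. Since $x'\in C_m$, we also have $g(x)\le g(x')$. Thus $g(y)=g(x)$. ∎

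### Lifting along acyclic maps

Let $g:\Delta\to B$ be a continuous map defined on a simplex. We call a simplex $\sigma\subseteq\Delta$ *fillable* for $g$ if the following holds: for every down-set $V\subseteq B$ containing $g(\sigma)$ and every acyclic map $q:Y\to V$, each lifting of $g|_{\partial\sigma}$ along $q$ extends over $\sigma$.

If $g$ is constant, every simplex is fillable, because acyclic maps have weakly contractible fibres.

**5.3. Lemma.** *Let $A\subseteq\Delta$ be closed, and assume that every simplex contained in $\Delta\setminus A$ is fillable for $g$. Let $V\subseteq B$ be a down-set containing $g(\Delta)$, and $q:Y\to V$ an acyclic map. Then every lifting $h:A\to Y$ of $g|_A$ extends to a lifting of $g$.*

*Proof.* If $A$ is empty, fill the faces of $\Delta$ in order of dimension. Assume that $A$ is nonempty.

An open subset of a polyhedron has a locally finite triangulation subordinate to any given open cover (see [13, Chapter 2]). Cover $\Delta\setminus A$ by the balls with centre $x$ and radius $\operatorname{dist}(x,A)/3$. We get a locally finite triangulation of $\Delta\setminus A$ whose simplices satisfy
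$$\operatorname{diam}\sigma\le\operatorname{dist}(\sigma,A).$$

Choose a radius function $\rho$ for $h$, small enough that also $g\le g(a)$ on $D(a)$. For each simplex $\sigma$ of the triangulation, let
$$S(\sigma)=\{a\in A:\sigma\subseteq D(a)\}.$$
On $S(\sigma)$ we have $\rho\ge3\operatorname{dist}(\sigma,A)>0$. If $S(\sigma)$ is nonempty, Lemma 5.1 gives a least element $y_\sigma$ of $h(S(\sigma))$, and we put $Y(\sigma)=U_{y_\sigma}$. Otherwise we put $Y(\sigma)=Y$.

If $\tau$ is a face of $\sigma$, then $S(\tau)\supseteq S(\sigma)$, so $Y(\tau)\subseteq Y(\sigma)$. Moreover, $q$ restricts to an acyclic map from $Y(\sigma)$ to a down-set containing $g(\sigma)$. This is clear when $S(\sigma)$ is empty. Otherwise it follows from Lemma 2.7, since $y_\sigma=h(a)$ for some $a$ with $\sigma\subseteq D(a)$, and then $g\le g(a)=qy_\sigma$ on $\sigma$.

By fillability and induction on dimension, there is therefore a lifting of $g$ over $\Delta\setminus A$ which maps each $\sigma$ into $Y(\sigma)$. It is continuous by local finiteness. Together with $h$, it defines a function $h':\Delta\to Y$.

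We check continuity at $a\in A$. Let $x$ be at distance less than $\rho(a)/6$ from $a$. If $x\in A$, then $h(x)\le h(a)$. Otherwise $x$ lies in a simplex $\sigma$ of the triangulation, with
$$\operatorname{diam}\sigma\le\operatorname{dist}(x,a)<\rho(a)/6.$$
Hence $a\in S(\sigma)$, and $h'(x)\le y_\sigma\le h(a)$. ∎

**5.4. Proposition.** *Let $p:E\to B$ be acyclic, $g:\Delta\to B$ continuous, and $A\subseteq\Delta$ closed. Every lifting of $g|_A$ extends to a lifting of $g$.*

*Proof.* By Lemma 5.3, it suffices to show that every simplex in $\Delta$ is fillable for $g$.

Call an open subset of $\Delta$ *good* if all simplices contained in it are fillable. A union of good open sets is good. Indeed, a simplex $\sigma$ in the union has a finite subdivision each of whose simplices lies in one of the sets. We can then fill those not contained in $\partial\sigma$, in order of dimension.

So there is a largest good open set $W$. Suppose that $C=\Delta\setminus W$ is nonempty. By Lemma 5.2, there is an open set $O\subseteq\Delta$ meeting $C$ such that $g$ has a constant value $b$ on $O\cap C$. We show that $O$ is good, which is a contradiction.

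Let $\sigma\subseteq O$ be a simplex. We may assume that it meets $C$. Let $q:Y\to V$ be acyclic, with $V$ a down-set containing $g(\sigma)$, and let $h$ be a lifting of $g|_{\partial\sigma}$. Then $b\in V$, and $h$ maps $\partial\sigma\cap C$ into $Y_b$.

Apply Lemma 5.3 to the constant map on $\sigma$ with value $b$. It extends $h|_{\partial\sigma\cap C}$ to a map $h_1:\sigma\to Y_b$. The maps $h$ and $h_1|_{\sigma\cap C}$ glue to a lifting of $g$ over the closed set $\partial\sigma\cup(\sigma\cap C)$. The complement of this set in $\sigma$ lies in $W$. So a second application of Lemma 5.3, now to $g|_\sigma$, extends the lifting over $\sigma$. ∎

**5.5. Theorem [Strictification].** *Let $p$ be smooth, $Q$ a compact polyhedron, $A\subseteq Q$ closed, and $g:Q\to B$ continuous. Let $h$ be a lifting of $g|_A$. If $g$ has a colax lifting $k$ with $h\le k|_A$, then $h$ extends to a lifting of $g$.*

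*Proof.* Choose a radius function for $k$, and a finite set $Z\subseteq Q$ such that the balls $D(c)$, $c\in Z$, cover $Q$. Triangulate $Q$ so that each simplex lies in one of these balls. By Lemma 5.1, we can define
$$e_\sigma=\min\{k(c):c\in Z,\ \sigma\subseteq D(c)\}.$$
If $\tau$ is a face of $\sigma$, then $e_\tau\le e_\sigma$. Also $k\le e_\sigma$ on $\sigma$, and so
$$g(\sigma)\subseteq U_{pe_\sigma},\qquad h(A\cap\sigma)\subseteq U_{e_\sigma}.$$

We construct the lifting by induction on the dimension of $\sigma$, so that it maps $\sigma$ into $U_{e_\sigma}$ and agrees with $h$ on $A\cap\sigma$. At the inductive step it is already given on the closed set $\partial\sigma\cup(A\cap\sigma)$, with values in $U_{e_\sigma}$. The map $U_{e_\sigma}\to U_{pe_\sigma}$ is acyclic by Lemma 2.7, so Proposition 5.4 provides the extension. ∎

## 6. Serre fibrations

By Proposition 2.1, finding a colax lifting is a lifting problem for $B\downarrow p\to B$. Quillen's condition compares the fibres of this map, and it is enough to solve the problem.

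**6.1. Proposition [Colax homotopy lifting].** *Let $Q=I^n\times I$ and $A=I^n\times\{0\}$. Let $g:Q\to B$ be continuous, and $h$ a lifting of $g|_A$.*

*a) For some $\varepsilon>0$, the restriction of $g$ to $I^n\times[0,\varepsilon]$ has a colax lifting $k$ with $h\le k|_A$.*

*b) If $p$ satisfies Quillen's condition, we can take $\varepsilon=1$.*

*Proof.* Choose a radius function $\rho$ for $g$ which restricts to a radius function for $h$, and such that $D(c)$ misses $A$ when $c\notin A$.

Divide $Q$ into cubes of side $1/N$. By a *cell* we mean one of these closed cubes or one of their faces. Let $\operatorname{st}\sigma$ be the union of the cells containing the cell $\sigma$. For $N$ large, all the sets
$$S(\sigma)=\{c\in Q:\operatorname{st}\sigma\subseteq D(c)\}$$
are nonempty, by the Lebesgue covering lemma. Since $\operatorname{st}\sigma$ has positive diameter, $\rho$ has a positive infimum on $S(\sigma)$. If $\sigma\subseteq A$, then $S(\sigma)\subseteq A$. By Lemma 5.1, we can define
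$$b_\sigma=\min g(S(\sigma)),\qquad e_\sigma=\min h(S(\sigma))\quad(\text{the latter for }\sigma\subseteq A).$$
These elements have the following properties.

- $g\le b_\sigma$ on $\operatorname{st}\sigma$.
- For $\sigma\subseteq A$, we have $pe_\sigma=b_\sigma$, and $h\le e_\sigma$ on $\sigma$.
- If $\tau$ is a face of $\sigma$, then $S(\tau)\subseteq S(\sigma)$. Hence $b_\sigma\le b_\tau$, and $e_\sigma\le e_\tau$ when $\sigma\subseteq A$.

Define $k$ on $A$ to be $e_\sigma$ on the relative interior of each cell $\sigma\subseteq A$. It is continuous by the third property, and $h\le k$ by the second.

For a), put $k(x,t)=k(x,0)$ for $t\le1/N$. If $(x,0)$ lies in the relative interior of $\sigma$, then $(x,t)\in\operatorname{st}\sigma$. So $g(x,t)\le b_\sigma=pk(x,t)$.

For b), we return to $k|_A$ and put $C(\sigma)=b_\sigma\downarrow p$. If $\tau$ is a face of $\sigma$, then $C(\tau)\subseteq C(\sigma)$, and this inclusion is a weak equivalence. For $\sigma\subseteq A$ we have $k(\sigma)\subseteq C(\sigma)$. It suffices to extend $k$ so that this holds for all cells, for then $g\le b_\sigma\le pk$ on each $\sigma$.

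We proceed layer by layer, and within a layer in order of the dimension of the cell $\tau$ of $I^n$. Write
$$\sigma=\tau\times\left[\tfrac jN,\tfrac{j+1}N\right],\qquad \tau'=\tau\times\left\{\tfrac{j+1}N\right\}.$$
The map $k$ is already defined on the union $H$ of the proper faces of $\sigma$ other than $\tau'$. This is a disc with boundary $\partial\tau'$, and $k$ gives a map of pairs
$$(H,\partial\tau')\to\bigl(C(\sigma),C(\tau')\bigr).$$
As $C(\tau')\subseteq C(\sigma)$ is a weak equivalence, this map is homotopic relative to $\partial\tau'$ to a map into $C(\tau')$. Such a homotopy is an extension of $k$ over $\sigma$ with $k(\sigma)\subseteq C(\sigma)$ and $k(\tau')\subseteq C(\tau')$. ∎

**6.2. Theorem [Serre fibrations].** *Let $p:E\to B$ be any monotone map of posets.*

*a) $p$ is a Serre microfibration if, and only if, it is smooth.*

*b) $p$ is a Serre fibration if, and only if, it is smooth and satisfies Quillen's condition.*

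*Proof.* In both statements, sufficiency follows from Proposition 6.1 and Theorem 5.5.

Assume that $p$ is a Serre microfibration. Let $b\le pe$, and let $f:S^{m-1}\to U_e\cap E_b$ be continuous, with $m\ge0$. Define $h:D^m\to E$ by
$$h(0)=e,\qquad h(x)=f(x/|x|)\quad(x\ne0).$$
Let $g:D^m\times I\to B$ take the value $pe$ at $(0,0)$ and the value $b$ elsewhere. Both maps are continuous, and $ph=g(-,0)$. So $h$ extends to a lifting $h'$ over some $D^m\times[0,\varepsilon]$.

By continuity, $h'$ maps a closed half-ball of some radius $\delta>0$ around $(0,0)$ into $U_e$. Then
$$x\longmapsto h'\Bigl(\delta x,\ \delta\sqrt{1-|x|^2}\Bigr)$$
is a map $D^m\to U_e\cap E_b$ extending $f$. Hence $p$ is smooth.

Assume now that $p$ is a Serre fibration, and let $b\le b'$. The restrictions of $p$ over $F_{b'}$ and over $F_b$ are Serre fibrations with contractible bases. So the inclusions of the fibre $E_{b'}$ into $b'\downarrow p$ and into $b\downarrow p$ are weak equivalences. Therefore $b'\downarrow p\subseteq b\downarrow p$ is a weak equivalence as well. ∎

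Following Grothendieck, we call $p$ *proper* if $p^{\mathrm{op}}:E^{\mathrm{op}}\to B^{\mathrm{op}}$ is smooth.

**6.3. Corollary.** *The maps $p$ and $p^{\mathrm{op}}$ are both Serre fibrations if, and only if, $p$ is smooth and proper.*

*Proof.* By Theorem 6.2 and symmetry, it suffices to show that a smooth and proper $p$ satisfies Quillen's condition. We use Quillen's Theorem A [11]: a monotone map $f$ is a weak equivalence if all the posets $f^{-1}(U_y)$, or all the posets $f^{-1}(F_y)$, are weakly contractible.

Let $b\le b'$ and $M=p^{-1}(F_b\cap U_{b'})$. By smoothness, the inclusions
$$E_b\subseteq M,\qquad E_b\subseteq b\downarrow p,\qquad E_{b'}\subseteq b'\downarrow p$$
are weak equivalences. By properness, so is $E_{b'}\subseteq M$. Two-out-of-three now applies in turn to $M\subseteq b\downarrow p$, to $E_{b'}\subseteq b\downarrow p$, and to $b'\downarrow p\subseteq b\downarrow p$. ∎

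## 7. Examples

Our first family consists of Hurewicz fibrations over arbitrary bases. Their fibres need not be homeomorphic.

**7.1. Proposition.** *Let $\Phi$ be a functor from a poset $B$ to finite posets, all of whose transition maps $\Phi_{bb'}$ have right adjoints. Order the pairs $(b,x)$, with $x\in\Phi(b)$, by*
$$(b,x)\le(b',x')\iff b\le b'\ \text{ and }\ \Phi_{bb'}(x)\le x'.$$
*The projection to $B$ is a regular fibration.*

*Proof.* The maps $\Phi_{bb'}$ and their right adjoints provide the extremal elements of Lemma 2.4. Apply Theorem 3.3. ∎

This applies, for instance, to every diagram of finite lattices and maps preserving all joins.

Over the chain $\mathbf 2=\{0<1\}$, small examples already separate the notions we have considered.

**7.2. Example [Hurewicz, but not regular].** Let $E_0=\{a<c\}$ and $E_1=\{z\}$, with $a<z$ as the only further relation. The element $c$ is a down beat point, and deleting it leaves an isomorphism onto $\mathbf 2$. So $p$ is a Hurewicz fibration.

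No element of $E_1$ lies above $c$. Hence $p$ is not a regular fibration, and $p^{\mathrm{op}}$ is not even a Serre microfibration.

**7.3. Example [Serre, but not Hurewicz].** Let $E_0=\{a<c>a'\}$ and $E_1=\{z\}$, again with $a<z$ as the only further relation. Each poset $U_e\cap E_b$, $b\le pe$, has a greatest element. Both $E$ and $E_1$ are contractible. So $p$ is a Serre fibration by Theorem 6.2.

There are no down beat points, and no element of $E_1$ lies above $a'$. So $p$ is not a Hurewicz fibration, by Corollary 4.5.

We finish by showing that the weak contractibility conditions of Theorem 6.2 cannot be replaced by an effective test, such as the one in Corollary 4.5.

**7.4. Theorem.** *Whether a map between finite $T_0$-spaces is a Hurewicz fibration can be decided in polynomial time. Whether it is a Serre fibration is undecidable, even for maps with codomain $\mathbf 2$.*

*Proof.* The test of Corollary 4.5 requires at most $|E|$ deletions, followed by a search for the extremal elements of Lemma 2.4. Each of these tasks takes polynomial time.

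Given a finite simplicial complex $K$, let $E_0$ be its poset of nonempty faces. Let $E$ be obtained by adjoining a greatest element $z$, lying over $1\in\mathbf 2$. Quillen's condition holds, since $E$ and $\{z\}$ are contractible. The only smoothness condition that is not automatic is the weak contractibility of $U_z\cap E_0=E_0$.

By Theorem 6.2 and McCord's theorem, $E\to\mathbf 2$ is therefore a Serre fibration if and only if $K$ is contractible. Contractibility of finite simplicial complexes is algorithmically undecidable, as a consequence of work of Novikov; see the appendix of [16]. ∎
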